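# Symmetric free group algebras for arbitrary involutions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An *involution* of a ring is an additive map $*$ with $(ab)^*=b^*a^*$ and $a^{**}=a$. We do not require it to fix scalars. A division ring $D$ with involution and centre $Z$ *contains a symmetric free group algebra* if there are nonzero $x=x^*$ and $y=y^*$ for which the induced map $Z[F_2]\to D$ is injective. Here $F_2$ is the free group of rank two.

An element $b$ is *left transcendental* over a division subring $E$ if its nonnegative powers are left linearly independent over $E$. Otherwise it is *left algebraic*. The right-handed notions are analogous. We write $C_D(t)$ for a centralizer.

### Previous results

Ferreira, Gonçalves and Sánchez [FGS, Theorem 3.5] considered $\delta$-poly-orderable groups $G$, that is, groups with an ascending series whose factors are orderable. They showed that, for the canonical involution $g\mapsto g^{-1}$, the Hughes-free division ring of $kG$ contains a symmetric free group algebra if and only if $G$ is not locally abelian-by-finite. They asked about other involutions, including twisted ones (§4), and about general locally indicable groups (Remark 3.7).

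The strongest further results that I know are these.

- For involutions induced from the group, Ferreira, Fornaroli and Gonçalves [FFG] obtained symmetric free *algebras* for the Heisenberg group.
- For involutions induced from the group, Sánchez [S2] obtained symmetric free group algebras for nonabelian residually torsion-free nilpotent groups in characteristic zero.
- Without involutions, Bell and Gonçalves [BG] treated division rings whose multiplicative group has a solvable subgroup that is not locally abelian-by-finite. They obtained free algebras in characteristic zero, and free group algebras when the centre is uncountable.
- Without involutions, Bell and Rogalski [BR2, Theorem 1.1] obtained a free algebra when the centre is uncountable and $D$ is neither left nor right algebraic over some $C_D(t)$. In positive characteristic they also assume that $tut^{-1}=u+1$ has no solution. By [GS], such a $D$ contains a free group algebra.

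The recently announced solution of Kurosh's problem [O] contradicts Makar-Limanov's free subalgebra conjecture for general division rings. It does not decide the questions considered here.

### New results

Consider two conditions on a group $G$.

- **(P)** There are $g,h\in G$ with $g^mh^n\ne h^ng^m$ for all $m,n\ge1$.
- **(T)** There are a finitely generated $H\le G$ and $g\in H$ such that every $g^n$, $n\ge1$, has infinitely many conjugates in $H$.

Condition (P) implies (T).

**Theorem A.** *Let $k$ be any field, $G$ a locally indicable group, and $D$ a Hughes-free division ring of fractions of $kG$. Let $*$ be any involution of the ring $kG$, extended to $D$. Then $D$ contains a symmetric free group algebra in each of the following cases:*

- *(a) $G$ satisfies (P);*
- *(b) $G$ is not amenable;*
- *(c) $\operatorname{char}k=0$ and $G$ satisfies (T).*

In characteristic zero, $D$ always exists [JL, Corollary 6.7].

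**Corollary.**

1. *The main theorem of [FGS] holds for every involution of $kG$, over every field.*
2. *In characteristic zero, the conclusion of Theorem A holds for every locally indicable group that is not locally abelian-by-periodic.*

*Proof.* A $\delta$-poly-orderable group that is not locally abelian-by-finite contains a free monoid of rank two, or a subgroup mapping onto a nonabelian torsion-free nilpotent group of class two [FGS, Remark 3.7]. Either possibility gives (P). The other implications in [FGS, Theorem 3.5] do not depend on the involution.

If (T) fails, every finitely generated subgroup is periodic modulo its FC-centre. A torsion-free FC-group is abelian, which gives (2). ∎

Over uncountable fields we can go beyond group algebras and their involutions.

**Theorem B.** *Let $D$ be a division ring with uncountable centre. Suppose some element is left or right transcendental over some centralizer $C_D(t)$. Then $D$ contains a symmetric free group algebra for every involution of $D$.*

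**Theorem C.** *Let $k$ be uncountable, $G$ any group, and $D$ any division $k$-algebra containing $kG$. Let $*$ be an involution of $D$. Then $D$ contains a symmetric free group algebra in either of these situations:*

1. *$(kG)^*=kG$, and (a), (b) or (c) holds.*
2. *$G$ is amenable or $D$ is a Hughes-free division ring of fractions of $kG$, and (a) or (c) holds. Here $*$ need not preserve $kG$.*

Section 7 gives a group covered by Theorem A that lies in the case left untreated in [FGS, Remark 3.7]. I do not settle that remark completely. What remains are the amenable groups, not locally abelian-by-finite, that fail (T) in characteristic zero or fail (P) in positive characteristic.

## 2. Preliminaries

Besides standard facts on polycyclic groups [Se], we use the following results.

**(F1)** Let $G$ be locally indicable. Every involution of $kG$ preserves $k$ and satisfies $g^*=\kappa(g)g^\dagger$, where $\dagger$ is an involution of $G$ and $\kappa:G\to k^\times$ is a homomorphism. It extends uniquely to the Hughes-free division ring [FGS, Lemma 2.5 and Theorem 2.9].

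**(F2)** If $kG$ is a domain, it is an Ore domain if and only if $G$ is amenable (Tamari and Kielak; see the appendix to [B]).

**(F3)** Over any field $k$, the Magnus map $kF_2\to k\langle\langle\xi_1,\xi_2\rangle\rangle$, sending the generators to $1+\xi_i$, is injective (see [F], [S1]).

**(F4)** Let $D$ be Hughes-free for $kG$, and fix a Conradian right order on $G$. The right action of $kG$ on the space $k((G))$ of series with well-ordered support extends to $D$. This is the right-handed form of Gräter's theorem [Gr]. It is needed only for Theorem C.

Write $k_0$ for the prime field. The first lemma is a familiar observation; compare [MM].

**Lemma 2.1.** *If a homomorphism $F_2\to D^\times$ induces an injection of $k_0F_2$, it induces an injection of $ZF_2$.*

*Proof.* Suppose distinct $w_1,\dots,w_n\in F_2=\langle x,y\rangle$ have $Z$-dependent images. The alternating $Z$-multilinear expression
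$$\sum_{\pi\in S_n}\operatorname{sgn}(\pi)\,w_{\pi(1)}v\,w_{\pi(2)}v\cdots v\,w_{\pi(n)}$$
then vanishes in $D$ for every $v$. Take $v=x^my^mx^m$, with $m$ larger than the lengths of all the $w_i$. The reduced words $x^mw_ix^m$ begin and end with $x$ and do not contain $y^m$. Hence the $n!$ group elements in the sum are distinct, a contradiction. ∎

Call a pair *h-free* (homogeneously free) if, for every $n$, its $2^n$ positive words of length $n$ are linearly independent over $k_0$. For example, nonzero elements $x,y$ of a domain $R$ with $xR\cap yR=0$ are h-free.

The next lemma is a case of the leading-term method of [S1].

**Lemma 2.2.** *Suppose the lowest terms $x,y$ of two skew Laurent series $x',y'\in K((u;\sigma))$ have the same positive degree and are h-free. Then $1+x'$ and $1+y'$ freely generate a free group algebra.*

*Proof.* Let $0\ne f\in k_0F_2$. By (F3), its Magnus expansion has a lowest nonzero homogeneous part $f_n$. The lowest term of $f(1+x',1+y')$ is $f_n(x,y)\ne0$. ∎

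## 3. Partial fractions and the Heisenberg group

The following lemma extends Makar-Limanov's argument, in the form given in [BR1, §2], to several poles.

Let $K$ be a division ring, $z$ a central indeterminate, and $(t_i)$ a family of pairwise nonconjugate elements of $K$. Put
$$E_i=C_K(t_i),\qquad B_{ij}=\{t_ix-xt_j:x\in K\},\qquad \Xi_i=(z-t_i)^{-1}.$$
A *product of type $(i_1,\dots,i_n)$* is an element $c_0\Xi_{i_1}c_1\cdots\Xi_{i_n}c_n$ with all $c_l\in K$. Its length is $n$.

**Lemma 3.1.** *Fix a type $(i_1,\dots,i_n)$ and sets $C_1,\dots,C_n\subseteq K$. Assume that $C_l$ is left $E_{i_l}$-independent modulo $B_{i_li_{l+1}}$ for $l<n$, and that $C_n$ is left $E_{i_n}$-independent. Then the products*
$$\Xi_{i_1}c_1\cdots\Xi_{i_n}c_n\qquad(c_l\in C_l)$$
*are left $K$-independent modulo the span of all products of other types of length at most $n$.*

*Proof.* Choose a left $E_i$-basis $\mathcal B_i$ of $K$. For each $m\ge2$, choose representatives $\mathcal B_{ij}^m$ of a left $E_i$-basis of $K/B_{ij}$. Define *standard words* recursively:

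- the empty word is standard;
- those of length one are $\Xi_ic$ with $c\in\mathcal B_i$;
- those of length $m\ge2$ are $\Xi_icV'$, where $V'$ is standard of length $m-1$, begins with $\Xi_j$, and $c\in\mathcal B_{ij}^m$.

We choose the bases so that the products in the statement are standard.

Elements of $E_i$ commute with $\Xi_i$, and
$$\Xi_i(t_ix-xt_j)\Xi_j=\Xi_ix-x\Xi_j.$$
Rewriting from right to left therefore expresses any product as a left $K$-combination of standard words of its own type and shorter standard words. It suffices to prove that the nonempty standard words are left $K$-independent modulo $K[z]$.

Suppose $\sum a_VV\in K[z]$ is a nontrivial relation. Choose its maximal word length $m$ minimal, and then its number of words of length $m$ minimal. Normalize $a_W=1$ for one word $W$ of length $m$, beginning with $\Xi_i$. Write $V=\Xi_{i(V)}c(V)V'$. Left multiplication by $z-t_i$ gives
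$$\sum(a_Vt_{i(V)}-t_ia_V)V+\sum a_Vc(V)V'\in K[z].$$
The coefficient of $W$ vanishes. By minimality, so does the coefficient of every nonempty word. Thus every $V$ of length $m$ with $a_V\ne0$ has $i(V)=i$ and $a_V\in E_i$.

If $m=1$, the original relation says $\Xi_i\sum a_Vc(V)\in K[z]$. This is impossible because the sum is nonzero. If $m\ge2$ and $W'$ begins with $\Xi_j$, the coefficient of $W'$ gives
$$\sum_{V'=W'}a_Vc(V)=t_ia_{W'}-a_{W'}t_j\in B_{ij},$$
contradicting the choice of $\mathcal B_{ij}^m$. ∎

Put
$$\psi(\zeta)=\frac{1+\zeta+\zeta^2}{1+\zeta^2}.$$
In every characteristic, $\psi$ is nonconstant, $\psi(\zeta^{-1})=\psi(\zeta)$, and $\psi(0)=\psi(\infty)=1$.

**Proposition 3.2.** *Let $Q$ be the division ring of fractions of the group algebra, over any field $k$, of the Heisenberg group $\langle X,Y\rangle$. Then $\psi(X),\psi(Y)$ freely generate a free group algebra.*

*Proof.* We may take $k$ algebraically closed. Write $XY=qYX$, with $q$ central and transcendental over $k$.

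The algebra $\mathcal A\subset k(\zeta)$ of functions regular at $0$ and $\infty$ contains $\psi^{\pm1}$. It has a basis consisting of $1$ and the $u_\alpha^m$, where $u_\alpha=\zeta/(1-\alpha\zeta)$, $\alpha\in k^\times$ and $m\ge1$. We show that $\mathcal A(X)$ and $\mathcal A(Y)$ generate their free product over $k$, which suffices.

Let $\mathcal U$ be this basis evaluated at $Y$. Put $L=k(q)(Y)$ and $\sigma(f)(Y)=f(qY)$. Suppose
$$\alpha\sigma(f)-\alpha'f=\sum_{c\in\mathcal U}e_cc,\qquad f\in L,\quad e_c\in k(q),\quad \alpha,\alpha'\in k^\times.$$
On each orbit $q^{\mathbb Z}\gamma$ with $\gamma\in k^\times$, the left side has no poles or at least two. The right side has at most one. Hence $e_c=0$ for $c\ne1$. Expansion at $Y=0$ shows that $e_1=0$ if $\alpha=\alpha'$. It also shows that $\alpha\sigma(f)=\alpha'f\ne0$ forces $\alpha=\alpha'$ and $f\in k(q)$.

Apply these observations coefficientwise in $Q\subset L((X;\sigma))$. The elements $t_\alpha=\alpha X$ are pairwise nonconjugate, and their common centralizer $E$ lies in $k(q)((X))$. Moreover, $\mathcal U$ is left $E$-independent modulo $B_{\alpha\alpha}$, and $\mathcal U\setminus\{1\}$ is left $E$-independent modulo every $B_{\alpha\alpha'}$. These properties survive left multiplication by $X\in E$.

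The embedding $Q\to Q(z)$ given by $X\mapsto z^{-1}X$, $Y\mapsto Y$ sends $u_\alpha(X)$ to $\Xi_\alpha X$. The standard basis of the free product therefore maps to the words
$$c_0\,\Xi_{\alpha_1}Xc_1\cdots\Xi_{\alpha_n}Xc_n,$$
where $c_l\in\mathcal U$, and $c_l\ne1$ whenever $0<l<n$ and $\alpha_l\ne\alpha_{l+1}$. Given a $k$-linear relation among these words, apply Lemma 3.1 to a type of maximal length. Since the $c_0$ are $k$-independent, all coefficients of that type vanish. ∎

For example, take the involution exchanging the Heisenberg generators $x,y$. It fixes $xy$ and inverts $xy^{-2}x$. Thus $\psi(xy)$ and $\psi(xy^{-2}x)$ solve [FGS, Problem 4.1] over every field.

## 4. Transcendence over a centralizer

In this section $D$ is any division ring, $t\in D^\times$, and $\sigma(x)=txt^{-1}$. Involutions are extended to central indeterminates by fixing them. The idea of adjoining an indeterminate and studying conjugates of a geometric series comes from [BR2, §4].

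**Lemma 4.1.** *Let $f_0,f_1,\dots$ be an infinite sequence that is left independent over $C_D(t)$. If $\sum_{i=0}^{n-1}\sigma^i(f_l)d_i=0$ for all $l$, then all $d_i=0$.*

*In particular, if $b$ is left transcendental over $C_D(t)$, then $t$ is right transcendental over $C_D(b)$. The mirror statements also hold.*

*Proof.* The rows of the matrix $(\sigma^i(f_l))_{l,i\ge0}$ are left $D$-independent. Otherwise take a shortest relation $\sum_l a_l\sigma^i(f_l)=0$, valid for all $i$, with one coefficient equal to $1$. The $\sigma^{-1}(a_l)$ give another such relation. Subtraction shows that all $a_l\in C_D(t)$, a contradiction at $i=0$.

So the matrix has infinite rank. If some column were a right combination of earlier ones, repeated application of $\sigma$ would put all columns in a finite-dimensional space. This proves the first assertion.

If $\sum t^id_i=0$ with $d_i\in C_D(b)$, then $\sum_i\sigma^i(b^l)t^id_i=0$ for all $l$. This gives the second assertion. ∎

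Put $K=D(\mu)$, with $\mu$ central, and $[t,K]=\{tx-xt:x\in K\}=(\sigma-1)K$.

**Lemma 4.2.** *Let $p,q,b_1,b_2\in D^\times$. For $j=1,2$, suppose $(pb_j^l)_{l\ge0}$ is left independent and $(b_j^lq)_{l\ge0}$ is right independent over $C_D(t)$. If $m_1,m_2$ are distinct positive integers, then*
$$c_j=p(1-\mu^{m_j}b_j)^{-1}q\qquad(j=1,2)$$
*are left $C_K(t)$-independent modulo $[t,K]$.*

*Proof.* Put $R=D[\mu^{\pm1}]$. For $f\in K$, let $d(f)$ be the left $D$-dimension of $(Rf+R)/R$. This is finite and $\sigma$-invariant, and
$$d(f+g)\le d(f)+d(g),\qquad d(fg)\le d(f)+d(g).$$
For the second inequality, use the chain $R\subseteq Rg+R\subseteq Rfg+Rg+R$. In particular, multiplication by a fixed nonzero element changes $d$ by a bounded amount.

Let $S_n=1+\sigma+\dots+\sigma^{n-1}$. We claim that
$$d(S_nc_j)=m_jn.\tag{1}$$
Drop the index $j$. The upper bound follows from $d((1-\mu^mb)^{-1})=m$.

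For the lower bound, form the row $P=(\sigma^i p)$, the diagonal matrix $B=\operatorname{diag}(\sigma^ib)$, and the column $Q=(\sigma^iq)$, with $0\le i<n$. Then
$$S_nc=\sum_{l\ge0}\mu^{ml}PB^lQ.$$
If the lower bound fails, some nonzero polynomial $r$ of degree less than $mn$ has $rS_nc\in R$. Separating exponents modulo $m$, we may assume $r=\sum_{i<n}r_i\mu^{mi}$. The row $v=\sum_i r_iPB^{n-1-i}$ then satisfies $vB^lQ=0$ for all large $l$. By the mirror of Lemma 4.1, $v=0$.

However, Lemma 4.1 shows that the rows $PB^l$ span $D^n$. Once one of these rows lies in the span of its predecessors, all later ones lie in that span too. Thus the first $n$ rows are independent, and $r=0$. This proves (1).

Finally, suppose $e_1c_1+e_2c_2=\sigma(y)-y$ with $e_j\in C_K(t)$. Then
$$e_1S_nc_1+e_2S_nc_2=\sigma^n(y)-y$$
has bounded $d$. By (1) and $m_1\ne m_2$, this forces $e_1=e_2=0$. ∎

**Proposition 4.3.** *Let $b_1,b_2\in D^\times$, and let $m_1\ne m_2$ be positive integers. In $D(\mu)(\lambda)$ put*
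$$\Xi=(1-\lambda t)^{-1},\qquad r_j=(1-\mu^{m_j}b_j)^{-1}.$$

1. *Let $w\in D^\times$. Suppose each $b_j$ is left transcendental over $C_D(t)$ and right transcendental over $C_D(wtw^{-1})$. Then the pair $x_j=\Xi r_jw$ is h-free. If $D$ has an involution and $t^*$ is not conjugate to $t$ in $D$, the pair $x_j+x_j^*$ is also h-free.*
2. *Suppose $D$ has an involution and $a\in D^\times$ satisfies $ta=at^*$ and $a^*=\pm a$. Suppose each $b_j$ is symmetric and right transcendental over $C_D(t)$. Then, for some $r\in\{1,r_1,1+r_1\}$, the elements*
$$y_j=r\,\Xi a\,r_j\,\Xi a\,r\qquad(j=1,2)$$
*are symmetric and h-free.*

*Proof.* We use Lemma 3.1 with $z=\lambda^{-1}$. Since $\Xi=z(z-t)^{-1}$, words of equal length acquire the same central factor, which can be ignored.

(1) By Lemma 4.2, $r_1w,r_2w$ are left $C_K(t)$-independent modulo $[t,K]$. Lemma 3.1 gives the first assertion.

Elements of $D$ that are conjugate in $K$ are conjugate in $D$, by taking a nonzero Laurent coefficient of a conjugator. So for the second assertion we may use the two poles $t,t^*$. A word in the $x_j+x_j^*$ equals the corresponding word in the $x_j$ plus products of other types of the same length. Lemma 3.1 applies again.

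(2) We have $r_j^*=r_j$ and $(\Xi a)^*=\pm\Xi a$, so $y_j^*=y_j$.

Applying $*$ to the hypothesis shows that $b_j$ is left transcendental over $C_D(t^*)=a^{-1}C_D(t)a$. Lemma 4.2, with $p=a$ and $q=1$, shows that $ar_1,ar_2$ are left $C_K(t)$-independent modulo $[t,K]$.

We can choose $r$ with $ar^2\notin[t,K]$. In characteristic different from two, this follows from
$$2ar_1=a(1+r_1)^2-a-ar_1^2.$$
In characteristic two, take $r=r_1$. Then $r^2=(1-\mu^{2m_1}b_1^2)^{-1}$, and Lemma 4.2 applies to $b_1^2$.

Now
$$y_{j_1}\cdots y_{j_n}=r\,\Xi(ar_{j_1})\,\Xi(ar^2)\,\Xi(ar_{j_2})\cdots\Xi(ar_{j_n})\,\Xi(ar).$$
These words are independent by Lemma 3.1. ∎

## 5. Proofs of Theorems B and C

**Lemma 5.1.** *Suppose $D$ has an involution and uncountable centre. If an iterated central rational extension $D(z_1)\cdots(z_n)$ contains a symmetric h-free pair, then $D$ contains a symmetric free group algebra.*

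*Proof.* We specialize as in [GS] and [BR2]. Let $x,y$ be the pair and $\nu$ another central indeterminate. By Lemma 2.2, $1+\nu x$ and $1+\nu y$ generate a symmetric free group algebra.

It remains to pass from $\Delta(z)$ to $\Delta$, one variable at a time. The field $Z_0$ of symmetric central elements of $\Delta$ is uncountable. Each nonzero element of $\Delta(z)$ is a unit of $\Delta[[z-\alpha]]$ for all but finitely many $\alpha\in Z_0$. Since $k_0F_2$ is countable, one $\alpha$ works for all its nonzero elements. Evaluation at $\alpha$ is injective on this algebra and commutes with $*$. Apply Lemma 2.1. ∎

**Proof of Theorem B.** Applying $*$ if necessary, assume $b$ is left transcendental over $E=C_D(t)$.

We first make $b$ symmetric. We use Amitsur's countable-dimension trick, in the spirit of Montgomery's work on algebraic algebras with involution. Suppose that $s_\alpha=(b-\alpha)^*(b-\alpha)$ is left algebraic over $E$ for every symmetric central $\alpha$. Then $s_\alpha^{-1}\in\sum_{i\ge0}Es_\alpha^i$. Hence
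$$(b-\alpha)^{-1}=s_\alpha^{-1}(b-\alpha)^*$$
lies in the left $E$-span of the words in $b,b^*$. This span has countable dimension, so the $(b-\alpha)^{-1}$ are left $E$-dependent. Clearing denominators makes $b$ left algebraic, a contradiction.

We may thus assume $b=b^*$. By Lemma 4.1, $t$ is right transcendental over $C_D(b)$. The mirror argument gives a symmetric $s$ that is right transcendental over $C_D(b)$. Apply Proposition 4.3(2) with $b$ in the role of $t$, and with $a=1$, $b_1=b_2=s$, $m_j=j$. Lemma 5.1 finishes the proof. ∎

For an element $s$ of a group $G$, define the subgroup
$$V(s)=\bigcup_{n\ge1}C_G(s^n).$$
If $H$ is finitely generated and $V(s)\cap H$ has finite index in $H$, then this intersection is finitely generated, so a single power of $s$ centralizes it. Thus a witness $g\in H$ for (T) satisfies $[H:H\cap V(g)]=\infty$.

**Lemma 5.2.** *Let $D$ be a division $k$-algebra containing $kG$. Assume $G$ is amenable or $D$ is Hughes-free. Let $s\in G$.*

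1. *If no positive power of $h\in G$ lies in $V(s)$, every nonzero $b\in kG(h-1)$ is left transcendental over $C_D(s)$.*
2. *Suppose $\operatorname{char}k=0$, and a finite set $T$ generates $\Gamma\le G$ with $[\Gamma:\Gamma\cap V(s)]=\infty$. Then $b=\sum_{g\in T}g$ is left transcendental over $C_D(s)$.*

*Proof.* Put $E=C_D(s)$. We first show that the left $E$-spans of the distinct cosets $V(s)g$ form a direct sum.

A relation between them has the form $\sum_i d_ig_i=0$, where the $g_i$ lie in distinct cosets and all $d_i$ commute with some $s^n$. Conjugating gives
$$\sum_i d_ig_{ij}=0\quad\text{for all }j,\qquad g_{ij}=s^{nj}g_is^{-nj}.\tag{2}$$
For $i\ne i'$ and fixed $f,f'\in G$, the equation $fg_{ij}=f'g_{i'j}$ holds for at most one $j$, because $g_ig_{i'}^{-1}\notin V(s)$.

Suppose $G$ is amenable. A nonzero solution of (2) in $D$ gives one in the Ore division ring of $kG$, by expansion in a right basis over that ring. Clearing denominators gives one in $kG$. For large $j$, its summands in (2) have disjoint supports, which is impossible.

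In the Hughes-free case, use (F4) to replace $d_i$ by $1\cdot d_i\in k((G))$. For large $j$, the nonzero summands in (2) have distinct least support elements. This is again impossible, and directness follows.

(1) If $b$ were left algebraic, then $1\in\sum_{l\ge1}Eb^l$. Hence $1=f(h-1)$ for some $f$ in the left $E$-span of $G$. The cosets $V(s)h^i$, $i\in\mathbb Z$, are distinct. The corresponding components $f_i$ of $f$ satisfy
$$f_{i-1}h-f_i=\delta_{i0}.$$
Multiply on the right by $h^{-i}$ and sum over $i$. The finite sum telescopes to $0=1$.

(2) If $b$ were left algebraic, all its powers would have components in a fixed finite set of cosets. In characteristic zero, $\operatorname{supp}(b^m)=T^m$. Thus the cosets $V(s)f$, $f\in\bigcup_{m\ge0}T^m$, form a finite set. Each element of $T$ permutes this set, so $\Gamma$ preserves it. This contradicts the index hypothesis. ∎

**Proof of Theorem C.** In situation (2), Lemma 5.2 supplies an element that is left transcendental over a centralizer. Use $h-1$ under (P), and the sum of a finite generating set of $H$ under (T). Then apply Theorem B.

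In situation (1), we may therefore assume $G$ is not amenable. By (F2), there are nonzero $a_1,a_2\in kG$ with $a_1kG\cap a_2kG=0$. The symmetric elements $a_1a_1^*,a_2a_2^*$ are h-free. Apply Lemma 5.1. ∎

## 6. Proof of Theorem A

The field may now be countable, so Lemma 5.1 is unavailable. Characters of subgroups will replace the central indeterminates.

Use the notation of (F1), and call a subgroup *invariant* if $\dagger$ preserves it. Write $D(P)$ for the division ring generated by $kP$. A nonzero homomorphism $\chi:P\to\mathbb Z$ on an invariant subgroup has *sign* $\varepsilon\in\{\pm1\}$ if $\chi(g^\dagger)=\varepsilon\chi(g)$. For finitely generated $P$, such characters span $\operatorname{Hom}(P,\mathbb Q)$.

Put $N=\ker\chi$. Elements of $D(N)g$ are *homogeneous of degree* $\chi(g)$. For finitely generated $P$, Hughes-freeness gives an embedding
$$D(P)\subset D(N)((u;\sigma)),$$
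where $uN$ is the positive generator of $P/N$.

**Lemma 6.1.** *Let $P$ be finitely generated and invariant, with a character of sign $\varepsilon$. Suppose $x_1,x_2\in D(P)$ are h-free and homogeneous of the same positive degree. If $\varepsilon=1$, suppose also that they are symmetric. Then $D$ contains a symmetric free group algebra.*

*Proof.* If $\varepsilon=1$, apply Lemma 2.2. If $\varepsilon=-1$, apply it to the symmetric elements $(x_j^{-1}+(x_j^*)^{-1})^{-1}$, whose lowest terms are the $x_j$. ∎

Choose a finitely generated invariant subgroup $H$ that witnesses (a), (b) or (c). We split into cases using its derived series $H^{(n)}$.

### Case 1: $H$ is not amenable

Choose a surjective character $\chi$ of sign $\varepsilon$, and $w\in H$ with $\chi(w)=1$. The kernel $N$ is not amenable. By (F2), there are nonzero $a_1,a_2\in kN$ with $a_1kN\cap a_2kN=0$. Since $kH$ is a free left $kN$-module, also $a_1kH\cap a_2kH=0$. Lemma 6.1 applies to
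$$x_j=a_jw(w^*)^\varepsilon a_j^*.$$

From now on $H$ is amenable, and (a) or (c) holds.

### Case 2: some derived subgroup is not finitely generated

Suppose $H^{(n)}$ is finitely generated and $L=H^{(n+1)}$ is not. Among the finitely generated invariant subgroups $P$ with $L\le P\le H^{(n)}$, choose one with $P/L$ of least torsion-free rank. This rank is positive. Choose a surjective character $\chi$ of $P/L$ with a sign $\varepsilon$. By minimality, its kernel $N\le P$ is not finitely generated.

We use a variant of the argument in [LMR]. Choose a finite generating set $T\subset\chi^{-1}(1)$ of $P$, with $T^\dagger=T$ if $\varepsilon=1$. Let $M$ be the monoid it generates. Fix $t\in T$ and put $N_i=t^i\langle Tt^{-1}\rangle t^{-i}$. These subgroups generate $N$, and $T^l\subset N_0\cdots N_{l-1}t^l$.

For $a\in T$, an equality $av=tv'$ with $v,v'\in T^l$ gives $at^{-1}\in\langle N_1,\dots,N_l\rangle$. An equality $va=v't$ gives $at^{-1}\in\langle N_{-l},\dots,N_{-1}\rangle$. If both kinds existed for every $a$, shifting indices would show that finitely many $N_i$ generate $N$.

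Hence, for some $a\in T$, either $aM\cap tM=\varnothing$ or $Ma\cap Mt=\varnothing$. In both cases $a,t$ generate a free monoid. If $\varepsilon=-1$, apply Lemma 6.1 to them.

If $\varepsilon=1$, we may apply $\dagger$ and assume $aM\cap tM=\varnothing$. Then $aa^\dagger,tt^\dagger$ generate a free monoid. Apply Lemma 6.1 to $aa^*,tt^*$.

### Case 3: all derived subgroups are finitely generated, and some $\bar H=H/H^{(n)}$ is not virtually abelian

Since $\kappa$ is trivial on $H'$, the involution descends to $k\bar H$. The group $\bar H$ is polycyclic. By Mal'cev's theorem, it has a characteristic torsion-free subgroup $U$ of finite index with $U'$ nilpotent. If $\bar H$ is virtually nilpotent, choose $U$ nilpotent. One of the following two subcases occurs.

**(i) One of $U,U'$ is nonabelian and nilpotent.** Call it $W$. The automorphism $g\mapsto(g^\dagger)^{-1}$ acts on the rational Mal'cev Lie algebra of $W$. Both this algebra and its second centre are spanned by eigenvectors with eigenvalues $\pm1$. Choose two noncommuting eigenvectors, one of them in the second centre. Exponentiating suitable multiples gives Heisenberg generators $g_1,g_2\in W$ with $g_i^\dagger=g_i^{\varepsilon_i}$ and $\varepsilon_i=\pm1$.

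Put $X_i=g_i(g_i^*)^{\varepsilon_i}$. This is a scalar multiple of $g_i^2$, and $X_i^*=X_i^{\varepsilon_i}$. Let $P\le H$ be the preimage of $\bar P=\langle g_1^2,g_2^2\rangle$. It is finitely generated and invariant. Lift $X_i$ to $x_i\in k^\times P$.

Grade $\bar P$ and $P$ by giving both $g_i^2$ degree one. Let $\bar N$ and $N$ be the kernels. The subring $kN((u;\sigma))$ of $D(N)((u;\sigma))$ maps coefficientwise onto $k\bar N((\bar u;\bar\sigma))$. Since $x_i$ and $x_i^*$ have degree $\pm1$, the symmetric elements
$$\psi(x_i)\psi(x_i^*)\in D(P)$$
are units of this subring. Their images are $\psi(X_i)^2$. By Proposition 3.2, these images freely generate a free group algebra, since rescaling the Heisenberg generators is an automorphism of the group algebra. Hence their lifts do too.

**(ii) $B=U'$ is abelian and $U$ is not virtually nilpotent.** Some element of $U$ has an eigenvalue of modulus different from $1$ on $B\otimes\mathbb C$. Otherwise Kronecker's theorem would make all eigenvalues roots of unity, and $U$ would be virtually nilpotent.

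The action factors through the abelian group $U/B$. So there are a nonzero homomorphism $\ell:B\to\mathbb C$ and a character $\rho:U\to\mathbb C^\times$ with
$$\ell(gbg^{-1})=\rho(g)\ell(b),\qquad |\rho|\not\equiv1.$$
Choose $g,c\in H$ with $\bar g\in U$, $|\rho(\bar g)|\ne1$, $\bar c\in B$ and $\ell(\bar c)\ne0$. In this subcase, a bar on an element of $k^\times H$ denotes its underlying element of $\bar H$.

For some sign $\varepsilon$, we have $|\rho(\bar g(\bar g^\dagger)^\varepsilon)|\ne1$. We can therefore choose $m\in\mathbb Z$ so that $t=(g(g^*)^\varepsilon)^m$ satisfies
$$|\rho(\bar t)|\ge2,\qquad \gamma:=\ell(\bar c)+\rho(\bar t)\ell(\bar c^\dagger)\ne0.$$
Put $t'=ctc^*$. A word of length $l$ in $\bar t,\bar t'$ has the form $b\bar t^{\,l}$, where
$$\ell(b)=\gamma\sum_{i=0}^{l-1}e_i\rho(\bar t)^i$$
and $e_i\in\{0,1\}$ records its letters. These sums are distinct, so $t,t'$ are h-free.

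The preimage of $B\langle\bar t\rangle$ is finitely generated and invariant. Its character to $B\langle\bar t\rangle/B\cong\mathbb Z$ has sign $\varepsilon$ and gives $t,t'$ degree one. If $\varepsilon=1$, both are symmetric. Apply Lemma 6.1.

### Case 4: every $H^{(n)}$ is finitely generated and every $H/H^{(n)}$ is virtually abelian

Either $H$ has witnesses $g,h$ for (P), or (P) fails in $H$, the characteristic is zero, and some $g$ witnesses (T) in $H$. Call these the (P)-case and the (T)-case. In the latter, put $h=1$.

**Three characters.** The group $H$ is not virtually abelian, so no $H^{(n)}$ is trivial. By local indicability, every $H^{(n)}/H^{(n+1)}$ is infinite.

Put $L=H^{(9)}$. There is an invariant subgroup $P\ge L$ of finite index in $H$ such that $P/L$ is free abelian of rank at least nine. Replace $g,h$ by powers lying in $P$. One eigenspace of $\dagger$ on $\operatorname{Hom}(P/L,\mathbb Q)$ has dimension at least five. Hence there are linearly independent characters $\chi_1,\chi_2,\chi_3$ of a common sign $\varepsilon$ that vanish on $L$, $g$ and $h$.

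Put $\phi=(\chi_1,\chi_2,\chi_3)$ and $N=\ker\phi$. Choose $u_i\in P$ with $\phi(u_i)$ a positive multiple of the $i$-th standard basis vector. From now on we work in $P$ and in the Ore division ring $\Delta=D(P)$. In particular, $V(s)$ is computed in $P$.

**Choice of $t$.** There is $t\in P$ with $\phi(t)=(m,0,0)$, $m>0$, such that:

- in the (P)-case, some $h_0\in N$ has no positive power in $V(t)$;
- in the (T)-case, $[L:L\cap V(t)]=\infty$.

In the (P)-case, take $t=u_1$ if one of $g,h$ has no positive power in $V(u_1)$. Otherwise, choose $n$ such that $u_1^n$ commutes with $g^n$ and $h^n$. Then $t=u_1^ng^n$ and $h_0=h$ work.

In the (T)-case, take $t=u_1$ if $V(u_1)$ has infinite index. Otherwise, choose $n$ such that $u_1^n$ centralizes $V(u_1)$ and $g^n\in V(u_1)$, and put $t=u_1^ng^n$. Then $V(t)\cap V(u_1)=V(g)\cap V(u_1)$. In both situations $V(t)$ has infinite index in $P$. Since (P) fails, $V(t)$ contains a positive power of every element. Thus $V(t)L$ has finite index in $P$, and $[L:L\cap V(t)]=\infty$.

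The two listed properties pass to conjugates of $t$ and to their images under $\dagger$.

**Claim.** *For every finite set $\mathcal S$ of conjugates of $t$, there are $b_1,b_2\in kP$, homogeneous of $\phi$-degrees $(0,m_j,0)$ with $0<m_1<m_2$, that are left and right transcendental over $C_\Delta(s)$ for every $s\in\mathcal S$. If $\varepsilon=1$, they can be chosen symmetric.*

Enlarge $\mathcal S$ to $\mathcal S\cup\mathcal S^\dagger$. Since $C_\Delta(s)^*=C_\Delta(s^\dagger)$, it suffices to make both $b_j$ and $b_j^*$ left transcendental over all these centralizers.

In the (P)-case, choose for each $s$ an element $h_s\in N$ with no positive power in $V(s)$. As $kN$ is Ore, there is $0\ne c\in\bigcap_s kN(h_s-1)$. Put
$$b_j=c^*u_2^{\,j}(u_2^*)^{\varepsilon j}c.$$
Both $b_j$ and $b_j^*$ are nonzero elements of $kPc$, so Lemma 5.2(1) applies.

In the (T)-case, choose a finite generating set $S=S^\dagger$ of $L$ containing $1$. The sum $\beta=\sum_{f\in S}f$ is symmetric, because $\kappa$ is trivial on $L$. Put
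$$b_j=u_2^{\,j}\beta(u_2^*)^{\varepsilon j}.$$
Each of $b_j,b_j^*$ is a nonzero scalar times the sum over a set $pSp'$ with $p,p'\in P$. The group generated by such a set contains $L$, so Lemma 5.2(2) applies.

In both cases $b_j$ has degree $2j\phi(u_2)$ and is symmetric when $\varepsilon=1$. This proves the claim.

**Introducing indeterminates.** The rule $f\mapsto\lambda^{\chi_1(f)}\mu^{\chi_2(f)}f$, for $f\in P$, defines an injective homomorphism on $kP$. It extends to an embedding
$$\iota:\Delta\to\Delta(\mu)(\lambda)$$
with $\iota(t)=\lambda^mt$ and $\iota(b_j)=\mu^{m_j}b_j$. If $\varepsilon=1$, it commutes with $*$. We apply Proposition 4.3 through $\iota$, using $\lambda^m$ as the indeterminate.

First suppose that $\varepsilon=-1$, or that $t^*$ is not conjugate to $t$ in $\Delta$. Apply the claim to $\{t,u_3tu_3^{-1}\}$ and put
$$x_j=(1-t)^{-1}(1-b_j)^{-1}u_3.$$
These elements are $\chi_3$-homogeneous of the same positive degree. By Proposition 4.3(1), Lemma 6.1 applies to the $x_j$ if $\varepsilon=-1$, and to the $x_j+x_j^*$ if $\varepsilon=1$.

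Finally, suppose $\varepsilon=1$ and $ta=at^*$ for some $a\in\Delta^\times$. The division ring $\Delta$ is the ring of fractions of a crossed product of $\phi(P)$ over $D(N)$. It therefore embeds in the corresponding Malcev–Neumann series ring. Since $t,t^*$ have the same $\phi$-degree, we may replace $a$ by its lowest homogeneous term.

Applying $*$ gives $ta^*=a^*t^*$. Replacing $a$ by $a+a^*$ when this is nonzero, we may also assume $a^*=\pm a$. Now replace
$$(t,a)\quad\text{by}\quad(wtw^{-1},\,waw^*),$$
where $w$ is a large power of $u_3$. All these properties persist, and $a$ now has positive $\chi_3$-degree.

Apply the claim to this new $t$, and put $r_j=(1-b_j)^{-1}$. The element $\iota(a)$ is $a$ times a central monomial. So Proposition 4.3(2) gives $r\in\{1,r_1,1+r_1\}$ such that
$$y_j=r(1-t)^{-1}a\,r_j(1-t)^{-1}a\,r\qquad(j=1,2)$$
are symmetric and h-free. They are $\chi_3$-homogeneous of the same positive degree. Lemma 6.1 completes the proof of Theorem A. ∎

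## 7. An example

Let $\Gamma=F/R$ be the first Grigorchuk group, with $F$ free of finite rank. It is an infinite, amenable, residually finite $2$-group. Put $G=F/[R,R]$.

The group $G$ is locally indicable. Let $1\ne U\le G$ be finitely generated. If its image in $\Gamma$ is trivial, then $U$ is free abelian. Otherwise its image $F_1/R$ has nontrivial abelianization. Then $U$ maps nontrivially to the free abelian group $F_1/[F_1,F_1]$.

The relation module $R/[R,R]$ is nonzero and embeds in a free $\mathbb Z\Gamma$-module. Its nonzero elements therefore have infinite orbits, so $G$ satisfies (T).

On the other hand, $G$ is abelian-by-periodic and hence fails (P). It has no free monoid of rank two and no Heisenberg section. It is therefore not $\delta$-poly-orderable, and it belongs to the remaining case of [FGS, Remark 3.7], for which that paper had no examples. By Theorem A(c), the division ring of fractions of $\mathbb QG$ contains a symmetric free group algebra for every involution of $\mathbb QG$.
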